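# A short proof of Kim's annulus maximal theorem on variable hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joonil Kim determined, up to a factor $\delta^{-\varepsilon}$, the $L^2$ norm of the maximal average over $\delta$-annuli in the variable planes defined by a real $2\times2$ matrix. We give a short proof that also removes the $\varepsilon$ from the two power laws. We majorize the annulus by a Fejér kernel in the variable $|y|^2$. All phases then become quadratic, and no theory of oscillatory integral operators or fold singularities is needed. The same argument proves Kim's spherical maximal theorem in dimensions $d\ge3$ under a weaker hypothesis.

## 1. Introduction

Let $d\ge 2$, let $A$ be a real $d\times d$ matrix, and let $S_\delta=\{y\in\mathbb R^d:\big||y|-1\big|\le\delta/2\}$ for $0<\delta<1$. For $(x,u)\in\mathbb R^d\times\mathbb R$ put

$$
\mathcal M_A^\delta f(x,u)=\sup_{t>0}\frac1{|tS_\delta|}\int_{tS_\delta}|f(x-y,u-\langle Ax,y\rangle)|\,dy .
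$$

Let $\mathcal M_A$ be the corresponding supremum of averages over the spheres $|y|=t$. When $d=2$, put

$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \rho=\operatorname{rank}\big(JA+(JA)^T\big).
$$

Implicit constants depend only on $A$, $d$ and the exponents involved.

**Theorem 1.** *Let $d=2$ and $\Lambda=\log(2/\delta)$.*

*(a) If $\det A=0$ or $\rho=2$, then $\Lambda\lesssim\|\mathcal M_A^\delta\|_{2\to2}\lesssim\Lambda^{3/2}$.*

*(b) If $\det A\ne0$ and $\rho=1$, then $\|\mathcal M_A^\delta\|_{2\to2}\approx\delta^{-1/6}$.*

*(c) If $\det A\ne0$ and $\rho=0$, then $\|\mathcal M_A^\delta\|_{2\to2}\approx\delta^{-1/2}$.*

**Theorem 2.** *Let $d\ge3$, and suppose that $A$ has no nonzero real eigenvalue. Then $\mathcal M_A$ is bounded on $L^p(\mathbb R^{d+1})$ if and only if $d/(d-1)<p\le\infty$.*

### Previous results

Kim [K1, Main Theorem 1] found the exponents $0$, $1/6$ and $1/2$ in Theorem 1. His upper bounds carry a factor $C_\varepsilon\delta^{-\varepsilon}$, and his lower bound in (a) is $\Lambda^{1/2}$. He proved Theorem 2 for matrices with no real eigenvalue [K1, Main Theorem 2]. The sequel [K2] treats certain matrices with real eigenvalues by the same reduction. I know of no other proof of the planar classification.

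The Heisenberg group case was introduced by Nevo and Thangavelu [NeT]. For $d\ge4$ it was settled by Müller and Seeger [MS] and by Narayanan and Thangavelu [NaT]; another proof is in [RSS]. Ryu and Seeger [RS] treated all two-step nilpotent groups with $d\ge3$, which includes Theorem 2 for skew-symmetric $A$.

### What is new

Theorems 1 and 2 contain Main Theorems 1 and 2 of [K1]. They remove the $\varepsilon$-loss in (b) and (c), give logarithmic bounds in (a), and allow the eigenvalue $0$ in Theorem 2. We do not determine the exact power of the logarithm in (a). We neither use nor discuss the auxiliary reduction and the Sobolev estimates that form Main Theorems 3 and 4 of [K1].

The main contribution is the proof, which compares with that of [K1] as follows.

| Step | In [K1] | Here |
|---|---|---|
| Supremum over $t\approx1$ | Bessel asymptotics, Fourier integral operators, Sobolev embedding | One Fejér kernel |
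| Basic $L^2$ bounds | Three frequency regimes, mixed Hessians, Hörmander's theorem | One explicit kernel (Lemma 4) |
| Sum over scales | Littlewood–Paley theory on the group | A mean-zero estimate (Lemma 5) |
| Exponent $1/6$ | The two-sided fold theorem | Splitting a kernel into $L^1$ and $L^2$ parts |
| Matrices of rank one | A separate decomposition | No separate argument |

Besides Plancherel's theorem, Schur's test and interpolation, we use one external result, the classical maximal theorem along a parabola [NRW]. For $1<p\le\infty$ and $\kappa\in\mathbb R$, it states that

$$
\Big\|\sup_{R>0}\frac1R\int_0^R|F(s-r,v-\kappa r^2)|\,dr\Big\|_{L^p(ds\,dv)}\le C_p\|F\|_{L^p(\mathbb R^2)}. \tag{1}
$$

The constant is independent of $\kappa\neq0$ by scaling, and $\kappa=0$ is the Hardy–Littlewood theorem. We use (1) only for averages over solid balls, where neither $\delta$ nor the type of $A$ plays a role.

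Several ideas have precedents. Cowling and Mauceri [CM] bound maximal functions by Fourier analysis in the dilation parameter. Expansion in $|y|^2$ is standard for discrete spheres [MSW]. Almost orthogonality between scales is used for these operators in [MS]. The role of the matrices $mI+\mu A$, and the projection that produces $JA+(JA)^T$, appear on the frequency side in [K1]. Lemma 7 is the classical $L^2$ bound for twisted convolution [F, Chapter 1], and we include its proof.

### Conventions

It suffices to prove the upper bounds for $0\le f\in C_c$. They extend by monotone convergence to lower semicontinuous $f\ge0$. They then extend to $L^p$, since $|f|$ has a lower semicontinuous majorant of nearly the same norm.

We write $e(s)=e^{2\pi is}$. The letter $M$ ranges over $1,2,4,\dots$, and $m\sim M$ means that $m$ is an integer with $M\le m<2M$. Norms without subscripts are operator norms.

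## 2. Expanding the annulus

**Lemma 3.** *For every $A$ and every $p>1$, the operator*

$$
\mathcal Df(x,u)=\sup_{R>0}R^{-d}\int_{|y|\le R}|f(x-y,u-\langle Ax,y\rangle)|\,dy
$$

*is bounded on $L^p$.*

*Proof.* By polar coordinates and Minkowski's inequality, it suffices to bound

$$
\sup_{R>0}\frac1R\int_0^R|f(x-r\omega,u-r\langle Ax,\omega\rangle)|\,dr
$$

uniformly in the unit vector $\omega$. Let $\kappa=\langle A\omega,\omega\rangle/2$, and introduce measure-preserving coordinates $(x',s,v)$ by

$$
x=x'+s\omega,\quad x'\perp\omega,\qquad u=v+s\langle Ax',\omega\rangle+\kappa s^2 .
$$

The argument of $f$ has coordinates $(x',s-r,v-\kappa r^2)$. Now apply (1) for each $x'$. ∎

Fix $0\le\beta_0\in C_c^\infty(0,\infty)$, positive on $[1/8,9/2]$, and let $\beta=\beta_0*\mathbf 1_{[0,1]}$. Define

$$
\chi(y)=|y|^{2-d}\beta(|y|^2/2),\qquad k_m(y)=\chi(y)\,e(m|y|^2/2)\quad(m\in\mathbb Z).
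$$

Then $0\le\chi\in C_c^\infty(\mathbb R^d)$, and $\chi\gtrsim1$ on $1/2\le|y|\le3$. The Fourier transform of $\mathbf 1_{[0,1]}$ vanishes at the nonzero integers, so

$$
\int k_m=|S^{d-1}|\int\beta(s)e(ms)\,ds=0\qquad(m\ne0). \tag{2}
$$

For $n\in\mathbb Z$ write $k^{(n)}(y)=2^{-nd}k(2^{-n}y)$, and put

$$
T_{n,m}f(x,u)=\int k_m^{(n)}(y)f(x-y,u-\langle Ax,y\rangle)\,dy,\qquad
P_Mf=\sup_{n\in\mathbb Z}\sum_{m\sim M}|T_{n,m}f| .
$$

The Fejér kernel

$$
K_N(s)=\sum_{|m|<N}\Big(1-\frac{|m|}N\Big)e(ms)=\frac{\sin^2\pi Ns}{N\sin^2\pi s}
$$

is nonnegative, and $K_N(s)\gtrsim N$ for $|s|\le1/(2N)$. Also $K_1\equiv1$. Take $N=\max(1,\lfloor1/(5\delta)\rfloor)$. If $1\le t\le2$ and $y\in tS_\delta$, then $\big||y|^2-t^2\big|\le5\delta$. Hence, for all $y$,

$$
\frac{\mathbf 1_{tS_\delta}(y)}{|tS_\delta|}\lesssim\chi(y)K_N\Big(\frac{|y|^2-t^2}2\Big)=\sum_{|m|<N}c_m(t)k_m(y),\qquad|c_m(t)|\le1 .
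$$

Every radius has the form $2^nt$ with $1\le t\le2$. For $f\ge0$ we have $T_{n,0}f\lesssim\mathcal Df$ and $T_{n,-m}f=\overline{T_{n,m}f}$. Therefore

$$
\mathcal M_A^\delta f\lesssim\mathcal Df+\sum_{M\le1/\delta}P_Mf. \tag{3}
$$

It remains to estimate $P_M$.

## 3. Twisted convolutions

For a real $d\times d$ matrix $B$ and $k\in L^1(\mathbb R^d)$, define an operator on $L^2(\mathbb R^d)$ by

$$
W_B[k]g(x)=\int k(y)\,e(\langle Bx,y\rangle)\,g(x-y)\,dy .
$$

Clearly $\|W_B[k]\|\le\|k\|_1$. The integral kernel is $k(x-z)e(\langle Bx,x-z\rangle)$, and composing kernels gives

$$
W_B[l]^*W_B[k]=W_B[h],\qquad h(w)=\int k(w+y)\overline{l(y)}\,e(\langle By,w\rangle)\,dy, \tag{4}
$$

$$
W_B[k]W_B[l]^*=W_B[h],\qquad h(w)=\int k(w+y)\overline{l(y)}\,e(\langle Bw,y\rangle)\,dy. \tag{5}
$$

The unitary dilation $U_ng(x)=2^{nd/2}g(2^nx)$ satisfies

$$
U_nW_B[k^{(n')}]U_n^{-1}=W_{4^nB}[k^{(n'-n)}]. \tag{6}
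$$

The constants in the next two lemmas are independent of $B$ and $m$.

**Lemma 4.** *Let $G=mI+B$. Then $W_B[k_m]^*W_B[k_m]=W_B[h_m]$, where*

$$
|h_m(w)|\lesssim\mathbf 1_{|w|\le C}\,(1+|G^Tw|)^{-2d}. \tag{7}
$$

*Consequently,*

$$
\|W_B[k_m]\|^2\lesssim(1+\|G\|+|\det G|)^{-1}. \tag{8}
$$

*Proof.* In (4) the terms quadratic in $y$ cancel, leaving

$$
h_m(w)=e(m|w|^2/2)\int\chi(w+y)\chi(y)\,e(\langle y,G^Tw\rangle)\,dy .
$$

The functions $\chi(w+\cdot)\chi$ form a bounded set in $C_c^\infty$ and vanish for $|w|>C$. The decay of their Fourier transforms gives (7).

Let $s_1,\dots,s_d$ be the singular values of $G$. In suitable orthonormal coordinates $|G^Tw|\ge s_i|w_i|$ for each $i$. Thus

$$
\|W_B[k_m]\|^2\le\|h_m\|_1\lesssim\prod_{i=1}^d\int_{-C}^C\frac{dw_i}{(1+s_i|w_i|)^2}\lesssim\prod_{i=1}^d\frac1{1+s_i},
$$

which implies (8). ∎

**Lemma 5.** *Let $m\ge1$ and $V_{n,m}=W_B[k_m^{(n)}]$. Then*

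$$
\|V_{n,m}V_{n',m}^*\|\lesssim\big(m\,2^{-|n-n'|}\big)^{1/3}.
$$

*Proof.* Call the left side $X$. By taking adjoints and using (6), we may assume that $n=0$ and $n'=-j\le0$.

Apply (5) with $k=k_m$ and $l=k_m^{(-j)}$. The resulting function $h$ is supported in $|w|\le C$. For these $w$, the function $y\mapsto k_m(w+y)e(\langle Bw,y\rangle)$ has Lipschitz constant $O(m+\|B\|)$. Moreover $\int l=0$ by (2), and $\int|y||l(y)|\,dy\lesssim2^{-j}$. Hence

$$
X\le\|h\|_1\lesssim(m+\|B\|)2^{-j}.
$$

On the other hand, $\|V_{n',m}\|\le\|\chi\|_1$, so (8) gives

$$
X^2\lesssim\frac1{1+\|mI+B\|}\le\frac{2m}{m+\|B\|}.
$$

Multiplying the two estimates gives $X^3\lesssim m2^{-j}$. ∎

## 4. Summing over scales

Given $M$, call $\mu\in\mathbb R$ *resonant* if $M/2\le|\mu a|\le4M$ for some real eigenvalue $a$ of $A$. In that case $|\mu|\approx M$. If $\mu$ is not resonant, then

$$
|\det(mI+\mu A)|\gtrsim M^d\qquad(m\sim M). \tag{9}
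$$

Indeed, $|m+\mu a|\ge M/2$ for each real eigenvalue $a$, and $|m+\mu a|\ge m|\operatorname{Im}a|/|a|$ for each nonreal one. Put

$$
Q_M=\sup_{\mu\text{ resonant}}\Big\|\sum_{m\sim M}W_{\mu A}[k_m]^*W_{\mu A}[k_m]\Big\|,
$$

with $Q_M=0$ if $A$ has no nonzero real eigenvalue.

**Proposition 6.** *For every $A$,*

$$
\|P_M\|_{2\to2}^2\lesssim M^{2-d}\log(2M)+MQ_M .
$$

*Proof.* By the Cauchy–Schwarz inequality, $(P_Mf)^2\le M\sum_n\sum_{m\sim M}|T_{n,m}f|^2$. Let $f^\lambda(x)=\int f(x,u)e(\lambda u)\,du$. Then $(T_{n,m}f)^\lambda=V_{n,m}f^\lambda$, where $V_{n,m}=W_{\lambda A}[k_m^{(n)}]$. By Plancherel's theorem in $u$, it suffices to show that, uniformly in $\lambda$,

$$
\sum_n\sum_{m\sim M}\|V_{n,m}g\|_2^2\lesssim\big(M^{1-d}\log(2M)+Q_M\big)\|g\|_2^2 . \tag{10}
$$

There are at most $2d$ integers $n$ for which $4^n\lambda$ is resonant. By (6), each contributes at most $Q_M\|g\|_2^2$.

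Let $E$ be any finite set of the remaining integers, and fix $m\sim M$. By (6), (8) and (9), we have $\|V_{n,m}\|^2\lesssim M^{-d}$ for $n\in E$. Consider the map $Vg=(V_{n,m}g)_{n\in E}$ from $L^2$ to $\ell^2(E;L^2)$. The operator $VV^*$ is the matrix with entries $V_{n,m}V_{n',m}^*$. Schur's test and Lemma 5 give

$$
\|V\|^2=\|VV^*\|\lesssim\sum_{j\in\mathbb Z}\min\big\{M^{-d},(M2^{-|j|})^{1/3}\big\}\lesssim M^{-d}\log(2M).
$$

Summing over $m\sim M$ proves (10). ∎

**Proof of sufficiency in Theorem 2.** Here $Q_M=0$, so $\|P_M\|_{2\to2}\lesssim M^{1-d/2}\log^{1/2}(2M)$. Also $P_Mf\lesssim M\,\mathcal Df$, so $\|P_M\|_{p_0\to p_0}\lesssim M$ for every $p_0>1$. Interpolating, with $p_0$ close to $1$, gives

$$
\|P_M\|_{p\to p}\lesssim M^{1-d(1-1/p)+\varepsilon}\qquad(1<p\le2,\ \varepsilon>0).
$$

If $d/(d-1)<p\le2$, this is summable over dyadic $M$ for small $\varepsilon$. Letting $\delta\to0$ in (3) gives $\mathcal M_Af\lesssim\mathcal Df+\sum_MP_Mf$ for $0\le f\in C_c$. So $\mathcal M_A$ is bounded in this range, which is nonempty because $d\geq3$. Interpolation with the trivial $L^\infty$ bound covers $p>2$. ∎

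## 5. The upper bounds in Theorem 1

Let $d=2$. For $A=(a_{ij})$,

$$
JA+(JA)^T=\begin{pmatrix}2a_{21}&a_{22}-a_{11}\\a_{22}-a_{11}&-2a_{12}\end{pmatrix}
$$

has determinant $4\det A-(\operatorname{tr}A)^2$. Thus $\rho\le1$ exactly when $A$ has a double eigenvalue $a$, which is then real. Rotating the $x$-plane changes neither $\rho$ nor the norm of $\mathcal M_A^\delta$. So when $\rho\le1$ we may take an eigenvector as the first basis vector and assume that

$$
A=\begin{pmatrix}a&c\\0&a\end{pmatrix},\qquad\text{with } c\ne0\text{ if and only if }\rho=1. \tag{11}
$$

**Lemma 7.** *If $B=\begin{pmatrix}\alpha&b\\0&\alpha\end{pmatrix}$ with $b\neq0$, and $h\in L^1\cap L^2(\mathbb R^2)$, then $\|W_B[h]\|\le|b|^{-1/2}\|h\|_2$.*

*Proof.* Since $2\langle x,y\rangle=|x|^2+|y|^2-|x-y|^2$, the factor $e(\alpha\langle x,y\rangle)$ only multiplies the input, the output and $h$ by unimodular functions. So we may assume that $\alpha=0$. Let a tilde denote the Fourier transform in the first variable. Then

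$$
\widetilde{W_B[h]g}(\xi,x_2)=\int\tilde h(\xi-bx_2,\,x_2-z)\,\tilde g(\xi,z)\,dz .
$$

For each $\xi$, this kernel has $L^2(dx_2\,dz)$ norm $|b|^{-1/2}\|h\|_2$. The claim follows from the Cauchy–Schwarz inequality and Plancherel's theorem. ∎

**Proposition 8.** *If $d=2$, then*

$$
Q_M\lesssim\begin{cases}M^{-1}\log(2M),&\rho=2,\\ M^{-2/3},&\rho=1,\\ 1,&\rho=0.\end{cases}
$$

*Proof.* Let $\mu$ be resonant, so that $|\mu|\approx M$. By Lemma 4 with $B=\mu A$, we must bound $\|W_{\mu A}[H]\|$, where $H=\sum_{m\sim M}h_m$.

Let $q(v)=\langle JAv,v\rangle$, a quadratic form of rank $\rho$. Write $w=r\omega$ with $|\omega|=1$. In the orthonormal basis $\omega,J\omega$, the vector $(mI+\mu A)^Tw$ has components

$$
r\big(m+\mu\langle A\omega,\omega\rangle\big)\qquad\text{and}\qquad r\mu\,q(J\omega).
$$

The second does not depend on $m$. For $0<r\le C$ we have $\sum_{m\in\mathbb Z}(1+r|m+\tau|)^{-2}\lesssim r^{-1}$, uniformly in $\tau\in\mathbb R$. So (7) gives

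$$
|H(r\omega)|\lesssim\mathbf 1_{r\le C}\;r^{-1}\big(1+Mr|q(J\omega)|\big)^{-2}.
$$

On the unit circle, $q$ has at most four zeros, all simple, if $\rho=2$. It has two double zeros if $\rho=1$, and it vanishes identically if $\rho=0$. In each case $\int_{S^1}(1+R|q(\omega)|)^{-2}d\omega\lesssim(1+R)^{-\rho/2}$ for $R\geq0$. Therefore

$$
\int_{S^1}|H(r\omega)|^j\,d\omega\lesssim r^{-j}(1+Mr)^{-\rho/2}\qquad(j=1,2). \tag{12}
$$

For $\rho=2$ and $\rho=0$, the proposition follows from

$$
\|W_{\mu A}[H]\|\le\|H\|_1\lesssim\int_0^C(1+Mr)^{-\rho/2}\,dr .
$$

For $\rho=1$, split $H$ at a radius $r_0$. Use the $L^1$ bound for the inner part, and Lemma 7 with $b=\mu c$ for the outer part. By (12),

$$
\begin{aligned}
\|W_{\mu A}[H]\|&\lesssim\int_0^{r_0}(Mr)^{-1/2}\,dr+M^{-1/2}\Big(\int_{r_0}^\infty(Mr)^{-1/2}\,\frac{dr}r\Big)^{1/2}\\
&\approx(r_0/M)^{1/2}+M^{-1/2}(Mr_0)^{-1/4}.
\end{aligned}
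$$

For $r_0=M^{-1/3}$, both terms equal $M^{-2/3}$. ∎

If $\det A=0$ and $\rho\le1$, then both eigenvalues vanish and $Q_M=0$. So Propositions 6 and 8 give

$$
\|P_M\|_{2\to2}\lesssim\log^{1/2}(2M),\qquad M^{1/6},\qquad M^{1/2}
$$

in cases (a), (b) and (c) respectively. Summing over dyadic $M\le1/\delta$ in (3), and using Lemma 3, yields the upper bounds $\Lambda^{3/2}$, $\delta^{-1/6}$ and $\delta^{-1/2}$. ∎

## 6. The lower bounds

Letting $t\to0$ shows that $\|\mathcal M_A^\delta\|_{2\to2}\ge1$, so we may assume that $\delta$ is small.

**Theorem 1(a).** Let $f(x,u)=|x|^{-1}$ for $\delta<|x|<3$ and $|u|<1+2\|A\|$, and let $f=0$ elsewhere. Then $\|f\|_2^2\approx\Lambda$.

For $\sqrt\delta<|x|<1$ and $|u|<1$, take $t=|x|$. If $y\in tS_\delta$ makes an angle $\theta\in[2\sqrt\delta,1]$ with $x$, then

$$
\delta<t\theta/2\le|x-y|\le2t\theta<3,\qquad|\langle Ax,y\rangle|\le2\|A\|.
$$

Hence

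$$
\mathcal M_A^\delta f(x,u)\gtrsim\frac1{|x|}\int_{2\sqrt\delta}^1\frac{d\theta}\theta\approx\frac\Lambda{|x|}.
$$

Integrating gives $\|\mathcal M_A^\delta f\|_2^2\gtrsim\Lambda^3$, so $\|\mathcal M_A^\delta\|_{2\to2}\gtrsim\Lambda$. ∎

This includes $A=0$. Thus the Euclidean bound $O(\Lambda^{1/2})$ quoted in the introduction of [K1] cannot hold for the supremum over all $t>0$. Kim's classification is not affected.

**Theorem 1(b) and (c).** We use Kim's two examples, treated together. By (11) and a rescaling of $u$, we may assume that $\langle Ax,y\rangle=\langle x,y\rangle+cx_2y_1$. Put $v=u-|x|^2/2$ and $f(x,u)=F(x,v)$. Then

$$
f(x-y,u-\langle Ax,y\rangle)=F\big(x-y,\;v-|y|^2/2-cx_2y_1\big). \tag{13}
$$

Let $\eta=\delta^{1/3}$ if $c\ne0$, and $\eta=1$ if $c=0$. Let $F$ be the indicator of the box $|x_1|\le C$, $|x_2|\le C\eta$, $|v|\le C\delta$, with $C=C(A)$ large. Then $\|f\|_2^2\approx\eta\delta$.

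Suppose that $|x_1|\le1$, $|x_2|\le\eta$ and $1\le v\le2$. Let $t\approx1$ be the positive root of $t^2/2+cx_2t=v$. For $y\in tS_\delta$ with $|\arg y|\le\eta$,

$$
|y|^2=t^2+O(\delta),\qquad y_1=t+O(\eta^2),\qquad y_2=O(\eta).
$$

The last argument of $F$ in (13) is then $O(\delta+|c|\eta^3)=O(\delta)$, and (13) equals $1$. Thus $\mathcal M_A^\delta f\gtrsim\eta$ on a set of measure $4\eta$. It follows that

$$
\|\mathcal M_A^\delta\|_{2\to2}\gtrsim\frac{\eta\cdot\eta^{1/2}}{(\eta\delta)^{1/2}}=\eta\,\delta^{-1/2},
$$

which is $\delta^{-1/6}$ in (b) and $\delta^{-1/2}$ in (c). ∎

**Necessity in Theorem 2.** We use Stein's example [S]. Let $f(x,u)=|x|^{1-d}/\log(1/|x|)$ for $0<|x|<1/2$ and $|u|<1+\|A\|$, and let $f=0$ elsewhere. Then $f\in L^p$ for $p\le d/(d-1)$. For $0<|x|<1$ and $|u|<1$, the average over the sphere $|y|=|x|$ is infinite, because $\int_0\frac{dr}{r\log(1/r)}$ diverges. ∎
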